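\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\St}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Periodic maps of four-manifolds]{On the integral representations of periodic maps of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a cyclic group of odd order acting locally linearly on a closed simply connected $4$-manifold $X$. For connected sums of complex projective planes we show that the permutation representation $H_2(X)$ can have any prescribed set of stabilisers. The restrictions found by Hambleton and Tanase for smooth actions therefore fail for locally linear ones. For general $X$ and actions with a fixed point we also decompose $H_2(X;\ZZ_p)$ explicitly, and when $G$ is a $p$-group we determine, up to trivial and free summands, which lattices occur.
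\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed simply connected $4$-manifold and let $G$ be a cyclic group of odd order acting locally linearly on $X$. Then $H_2(X)$ is a $\ZZ[G]$-lattice with an invariant unimodular form, and it is a basic problem to decide which lattices and forms arise in this way.

If $G$ has prime order $p$, there are only three indecomposable $\ZZ_p[G]$-lattices. Edmonds \cite{E1} computed their multiplicities in $H_2(X;\ZZ_p)$ from the fixed set (see also \cite{KS}), and Edmonds and Ewing \cite{EE} solved the realisation problem for actions with isolated fixed points. Much less is known for composite orders, where the number of indecomposable lattices is usually infinite \cite{HR}. We refer to \cite{E3} for a survey.

The most studied case is that of a connected sum of copies of $\CP$. Here $G$ permutes an orthonormal basis of $H_2(X)$. We call such a permutation representation \emph{standard} if it comes from an equivariant connected sum of linear actions on copies of $\CP$ and at most one copy of $S^4$. Using gauge theory, Hambleton and Tanase \cite{HT} proved that every smooth action induces a standard representation (for recent work on the smooth problem see \cite{P}). Edmonds \cite{E2} took up the question of whether locally linear actions can do more. He excluded certain permutation representations under additional hypotheses, and he constructed an action of order $25$ with an exotic singular set. However, every permutation representation of that group is standard. As far as we know, it has remained open whether a non-standard representation ever occurs.

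In this article we show that non-standard representations do occur. In fact, \emph{every} permutation representation is realised once the multiplicities of the orbit types present in it exceed a constant depending only on $G$ (see Theorem~\ref{perm} and Corollary~\ref{nonstandard}).

The proof begins by identifying $H_2(X)$, modulo projective modules, with the chain complex of the singular set. For a general manifold $X$ this identification has two further consequences.

Firstly, it extends Edmonds' formula from prime order to every odd order (see Theorem~\ref{structure}).

Secondly, it shows that for actions of order $p^n$ with a fixed point exactly $\binom{n+2}2+2\binom{n+1}3$ indecomposable lattices occur. This gives the only obstruction to realising an isometry as an orthogonal summand of the intersection form of such an action (see Theorem~\ref{which} and Corollary~\ref{isom}).

Finally we note that the plan of building a smooth manifold around prescribed singular data, and then appealing to Freedman's theory, goes back to \cite{EE} and is also used in \cite{E2}. Our calculation for surfaces in \S\ref{pfstructure} is related to those of Symonds \cite{S} in prime order and of Garnek \cite{Ga} for curves in characteristic $p$.

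\section{Statements of the results}

\subsection{Notation and hypotheses}

Throughout, $G$ is cyclic of odd order $N$. Manifolds are oriented, and actions on $4$-manifolds are effective and locally linear. The letter $X$ denotes a closed connected topological $4$-manifold with $H_1(X)=0$ on which $G$ acts. Its \emph{singular set} $\Sigma$ is the set of points with non-trivial stabiliser. Homology has integer coefficients unless others are shown. We write $L^*$ for the contragredient of a lattice $L$ and $\perp$ for orthogonal direct sum.

\subsection{Permutation representations}

\begin{theorem}\label{perm}
There is an integer $m_0$, depending only on $N$, with the following property. Let $\Omega$ be a finite $G$-set such that, for each subgroup $H$ with $1\ne H\ne G$, the number of orbits isomorphic to $G/H$ is either zero or at least $m_0$. Then $G$ acts locally linearly on the connected sum of $|\Omega|$ copies of $\CP$ so that an orthonormal basis of the second homology group is isomorphic to $\Omega$ as a $G$-set.
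\end{theorem}

\begin{corollary}\label{nonstandard}
Suppose that $N$ is neither a prime power nor a product of two primes. Then some locally linear action of $G$ on a connected sum of copies of $\CP$ induces a non-standard representation. No smooth action on that connected sum induces the same representation.
\end{corollary}

\begin{remark}
We do not compute $m_0$, and we do not decide which representations with small multiplicities occur. Groups of even order are not treated in this article.
\end{remark}

\subsection{The structure of $H_2(X)$}

Fix a prime $p$ dividing $N$. Write $G=P\times C$, where $P=\langle x\rangle$ has order $p^n$ and $p\nmid|C|$. Let $P_i$ be the subgroup of order $p^i$. Let $\OO$ be obtained from $\ZZ_p$ by adjoining the $|C|$-th roots of unity, and put $R=\OO[P]$. We use the polynomials
\[
\omega_i=x^{p^{n-i}}-1\quad(0\le i\le n),\qquad \omega_{n+1}=1,\qquad \nu_i=\omega_0/\omega_i .
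\]
For $0\le a\le b\le n+1$ and $b<c\le n+1$ we define $R$-lattices
\[
M_{a,b}=R/(\nu_a\omega_b),\qquad E_{a,b,c}=\nu_aM_{a,b}+\omega_cM_{a,b}\subseteq M_{a,b}.
\]
Thus $M_{a,a}=R$ and $M_{0,n+1}=0$, while $M_{0,b}=\OO[P/P_b]$ for $b\le n$.

Fix a character $\chi:C\to\OO^\times$, with idempotent $e_\chi$. For a subgroup $J$ of $G$ put $[J]=\log_p|J\cap P|$ if $\chi$ is trivial on $J\cap C$, and $[J]=n+1$ otherwise. Then $e_\chi\OO[G/J]\cong R/(\omega_{[J]})$.

The fixed set $X^{P_1}$ is a disjoint union of points and closed surfaces. To each $G$-orbit $\Phi$ of its components we attach a lattice $L(\Phi)$. If $\Phi$ consists of points with stabiliser $H$, we set $L(\Phi)=M_{0,[H]}$.

Suppose that $\Phi$ consists of surfaces. Let $K$ be the kernel of the action on $\Phi$, let $H$ be the stabiliser of a component and let $h$ be the genus of $\Phi/G$. Let $H_1,\dots,H_r$ be the stabilisers above the branch points of $\Phi\to\Phi/G$. If there are no branch points we take $r=2$ and $H_1=H_2=K$. Put $a=[K]$, $b_j=[H_j]$ and $c=[H]$, number the groups so that $b_1\ge\dots\ge b_r$, and put $b=b_1$. We set
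\[
L(\Phi)=\bigoplus_{j=3}^rM_{a,b_j}\ \oplus\
\begin{cases}
M_{0,b}^{2}\oplus M_{a,n+1}^{2h}&\text{if }b=c,\\[2pt]
E_{a,b,c}\oplus E_{a,b,c}^*\oplus M_{a,n+1}^{2h-2}&\text{if }b<c.
\end{cases}
\]

\begin{theorem}\label{structure}
Assume that $\chi$ is non-trivial or that $X^P\neq\emptyset$. Let $\epsilon=2$ if $\chi$ is trivial and $\epsilon=0$ otherwise. Then the $R$-lattices
\[
e_\chi H_2(X;\OO)\oplus\OO^{\epsilon}\qquad\text{and}\qquad\bigoplus_\Phi L(\Phi)
\]
are isomorphic up to free direct summands.
\end{theorem}

\begin{remark}
By the Lefschetz formula, $X^P$ is non-empty unless $x$ has trace $-2$ on $H_2(X)$. The same formula gives the character of $H_2(X)$ from the Euler characteristics of $X$ and the fixed sets, and hence gives the number of free summands.
\end{remark}

\subsection{The lattices that occur}

Now let $G=P$, so that $R=\ZZ_p[G]$. We call the following lattices \emph{basic}: the non-zero $M_{a,b}$, and $E_{a,b,c}$ and $E_{a,b,c}^*$ for $1\le a\le b<c\le n$.

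\begin{theorem}\label{which}
The basic lattices are indecomposable and form $\binom{n+2}2+2\binom{n+1}3$ isomorphism classes. For an $R$-lattice $L$ the following are equivalent.
\begin{enumerate}
\item[(i)] One has $L\oplus\ZZ_p^k\oplus R^l\cong H_2(X;\ZZ_p)$ for some $k,l\ge0$ and some $X$ with $X^G\ne\emptyset$.
\item[(ii)] The same holds for a smooth action on a simply connected $X$.
\item[(iii)] $L$ is a direct sum of lattices of the forms $M_{a,b}$ with $b\le n$, $M_{a,n+1}^2$, and $E\oplus E^*$ with $E=E_{a,b,c}$ basic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{isom}
Let $L$ be a $\ZZ[G]$-lattice with an invariant unimodular symmetric form. Then $L$ is an orthogonal direct summand of $H_2(X)$ for some $X$ with $X^G\ne\emptyset$ if and only if $\ZZ_p\otimes L$ is a direct sum of basic lattices. In that case one can take a smooth action on a simply connected $X$.
\end{corollary}

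\section{Proofs}

After some preparation in \S\ref{general}, we treat permutation representations in \S\ref{pfperm}, Theorem~\ref{structure} in \S\ref{pfstructure}, and the remaining results in \S\ref{pfwhich}.

\subsection{General observations}\label{general}

Let $\Lambda$ be $\ZZ[G]$ or $R$. We call a map of $\Lambda$-lattices \emph{projective} if it factors through a projective lattice, and write $\St$ for the category of lattices modulo projective maps. By \cite[Theorem 4.4.1]{Bu}, $\St$ is equivalent to the quotient of the bounded derived category of finitely generated $\Lambda$-modules by the perfect complexes. Under this equivalence $L[-1]$ is a syzygy of $L$.

Since the groups are cyclic, $L[2]\cong L$ in $\St$. The morphism groups of $\St$ are the Tate cohomology groups $\hat H^0$ of the lattices $\Hom(L,L')$. They are finite, so direct summands can be cancelled in $\St$. Two $R$-lattices are isomorphic in $\St$ exactly when they are isomorphic up to free summands.

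We write $C_*(Y)$ for the singular chain complex of $Y$. The first claim below is a form of the classical localisation theorem.

\begin{proposition}\label{loc}
\begin{enumerate}
\item[(i)] The maps $C_*(\Sigma)\to C_*(X)$ and $\OO\otimes C_*(X^{P_1})\to\OO\otimes C_*(X)$ are isomorphisms in $\St$, over $\ZZ[G]$ and $R$ respectively.
\item[(ii)] If $y\in X^G$, then $C_*(X)\cong\ZZ\oplus H_2(X)[2]\oplus\ZZ[4]$ in the derived category of $\ZZ[G]$-modules. The last projection can be taken to be $C_*(X)\to C_*(X,X\setminus y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $C_*(X,\Sigma)$ in $\St$ by a lattice $L$. A subgroup $J$ of $G$ acts freely outside $\Sigma$. For large $i$ one therefore has $H_i(J,L)\cong H_i(X/J,\Sigma/J)=0$. Thus $L$ is cohomologically trivial, and hence projective \cite[VI.8]{Br}. The same argument applies to $P$, which acts freely outside $X^{P_1}$. This proves (i).

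In (ii), the inclusion of $y$ splits off $H_0(X)$, and the stated projection splits off $H_4(X)$. What remains has homology only in degree two.
\end{proof}

Let $B$ be the unit ball of $\CC^2$, with $G$ acting by scalars through a fixed faithful character. Let $-B$ be the same ball with the opposite orientation. The lens space $\partial B/G$ generates the oriented bordism group $\Omega_3(BG)\cong H_3(G)\cong\ZZ/N$.

\begin{lemma}\label{cap}
Let $W$ be a compact smooth $4$-manifold with a $G$-action that is free on $\partial W$ and on a dense set. If $[\partial W/G]=0$ in $\Omega_3(BG)$, then $W$ lies in a closed smooth $G$-manifold $X$ such that $\Sigma\subset W$ and both $X\setminus\Sigma$ and $X$ are simply connected.
\end{lemma}

\begin{proof}
Close up $W$ with a free null-bordism, and consider the quotient $U$ of the free part. Connected sums make $U$ connected. A further sum with $S^1\times S^3$ makes $\pi_1(U)\to G$ surjective. Surgery on finitely many loops then kills the kernel. Pass to the corresponding cover, and note that $\Sigma$ has codimension at least two.
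\end{proof}

\subsection{The proofs of Theorem \ref{perm} and Corollary \ref{nonstandard}}\label{pfperm}

Fix a subgroup $H$ of order $d$ with $1<d<N$. By a \emph{model of size} $(m,t)$, where $m>5t$, we mean a smooth $G$-manifold $X$ with the following properties.
\begin{enumerate}
\item[(a)] $X\setminus\Sigma$ is simply connected.
\item[(b)] $\Sigma$ is the disjoint union of two fixed points with neighbourhoods $B$ and $-B$, of $t$ orbits of $2$-spheres, and of $m-2t$ orbits of further points. These spheres and further points have setwise stabiliser $H$, and the spheres have positive self-intersection.
\item[(c)] The $G$-signature of $X$ is the character of $\ZZ[G/H]^m$.
\end{enumerate}
Joining $r$ copies of $X$ by connected sums at fixed points gives a model $rX$ of size $(rm,rt)$. Its second homology is the orthogonal sum of $r$ copies of $H_2(X)$.

\subsubsection{Existence of models}

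\begin{lemma}
A model exists.
\end{lemma}

\begin{proof}
Put $\psi(e)=e\prod_{q\mid e}(1+1/q)$, where $q$ runs over primes. For $e\mid d$ define
\[
\kappa(e)=\sum_{j\mid d/e}\frac{\mu(j)}{\psi(ej)},\qquad\text{so that}\qquad\sum_{e\mid e'\mid d}\kappa(e')=\frac1{\psi(e)}.
\]
Since $\psi$ is multiplicative and strictly increasing along the powers of each prime, $\kappa(e)$ is a product of positive factors. Choose an even integer $m'>0$ for which every $k_e=3m'\kappa(e)/\varphi(d)$ is an integer divisible by $d$.

For each divisor $e>1$ of $d$ and each faithful character $\beta$ of $H$ we construct an $H$-equivariant disc bundle. Let $H$ rotate $S^2$ with kernel of order $e$. Pull back a complex line bundle from $S^2/H$ so as to obtain degree $k_e$, and tensor it with $\beta$. All stabilisers act on the fibres through $\beta$, so the action on the circle bundle is free. Let $t'$ be the number of these bundles. It does not depend on $m'$, so we may assume that $m'>5t'$. Let $W_H$ be the disjoint union of these bundles and of $(m'-2t')/2$ copies of $B\sqcup-B$, restricted to $H$.

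We evaluate the fixed point side of the $G$-signature formula \cite{AS} on $W_H$, for $g\in H$ of order $e>1$. An isolated fixed point with rotation angles $\theta_1,\theta_2$ contributes $-\cot(\theta_1/2)\cot(\theta_2/2)$. Hence the centres of $B$ and $-B$ cancel, and so do the two poles of any sphere that $g$ does not fix pointwise. A fixed sphere with self-intersection $k$ and normal angle $\theta$ contributes $k\csc^2(\theta/2)$.

M\"obius inversion of the identity $\sum_{j=1}^{e-1}\csc^2(\pi j/e)=(e^2-1)/3$ shows that the average of $\csc^2(\pi j/e)$ over $j$ prime to $e$ is $\psi(e)/3$. The total contribution is therefore
\[
\sum_{e\mid e'\mid d}k_{e'}\,\varphi(d)\,\psi(e)/3=m'.
\]

Apply Lemma~\ref{cap} to the union of $B\sqcup-B$ and $N$ copies of $G\times_HW_H$. The result satisfies (a) and (b) with $(m,t)=(Nm',Nt')$. For $g\ne1$ its $g$-signature is $m[G:H]$ if $g\in H$, and zero otherwise. So the two virtual characters in (c) differ by an integer multiple of the regular character. We remove this difference by connected sums with free orbits of $\CP$ or $\overline{\CP}$.
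\end{proof}

\subsubsection{Splitting off the permutation lattice}

For a model $X$ write $(M,\lambda)$ for its intersection form. Put $S=H_2(\Sigma)\cong\ZZ[G/H]^t$, and let $i:S\to M$ be the natural map. By (a), (b) and duality there is an exact sequence
\begin{equation}\label{dual}
0\to H_2(X\setminus\Sigma)\to M\to S^*\to0,
\end{equation}
whose last map is given by intersection numbers. Let $F=\ZZ[G/H]^m$, with the form $\lambda_F$ for which the permutation basis is orthonormal. Let $e_1,\dots,e_m$ represent the orbits of this basis.

\begin{proposition}\label{split}
There is a model with an equivariant isometry $M\cong F\perp Q$, where $Q$ is projective and $i(S)$ lies in $\ZZ[G]e_1+\dots+\ZZ[G]e_{m-1}$.
\end{proposition}

\begin{proof}
We first work in $\St$. Each sphere contains a point fixed by $H$, so
\[
C_*(\Sigma)\cong\ZZ^2\oplus\ZZ[G/H]^{m-t}\oplus S[2].
\]
Proposition~\ref{loc}, periodicity and cancellation give $M\cong F$ in $\St$. The map $S[2]\to C_*(X)$ is split injective in $\St$. Its component in $\ZZ$ vanishes for reasons of degree. Its component in $\ZZ[4]$ vanishes because the spheres miss the fixed points. Hence $i$ is split injective in $\St$.

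The endomorphism ring of $\ZZ[G/H]$ in $\St$ is $A=(\ZZ/d)[G/H]$. This is a finite commutative ring with involution in which $2$ is invertible. In $\St$, both $\lambda$ and $\lambda_F$ are thus unimodular hermitian forms on $A^m$. Such forms are determined by their reductions modulo the radical \cite[II.4]{K}. The only invariants of these reductions are the discriminants at the residue fields on which the involution is trivial. Replacing $X$ by $2X$ makes all the discriminants squares. We may therefore assume that $M$ and $F$ are isometric in $\St$.

Write the self-intersection of the spheres in the $j$-th orbit as $1+z_1^2+\dots+z_4^2$ with $z_l\in\ZZ$. Send one of these spheres to $e_{5j}+\sum_lz_le_{5j-l}$. This defines an equivariant map $s:S\to F$ with $s^*\lambda_F=i^*\lambda$, and $F=s(S)\oplus F'$ for a $\ZZ[G]$-sublattice $F'$.

Witt's theorem holds over $A$: an isometry between two direct summands of a unimodular hermitian space extends to the whole space \cite{Fi}. Hence there is an equivariant map $f:F\to M$ that is an isometry in $\St$ and satisfies $fs=i$ in $\St$.

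We now correct $f$ by projective maps. First redefine it on $s(S)$ so that $fs=i$ exactly. The symmetric form $\delta=\lambda_F-f^*\lambda$ is projective as a map $F\to F^*$, and it vanishes on $s(S)\times s(S)$. Its component $F'\to S^*$ factors through a projective lattice. By \eqref{dual} this component lifts to a projective map $F'\to M$. Adding the lift to $f|_{F'}$, we arrange that $\delta$ vanishes on $s(S)\times F$. We may then regard $\delta$ as a form on $F'$.

Let $\Tr$ denote the sum of the $G$-translates of a bilinear form. Since $\delta$ is projective, $\delta=\Tr\gamma$ for some bilinear form $\gamma$ on $F'$. Now $2\delta=\Tr(\gamma+\gamma^{\rm t})$ and $N\delta=\Tr\delta$. As $N$ is odd, we may take $\gamma$ symmetric.

Every symmetric form on $F'$ is a finite sum $\sum_k\pm\ell_k\otimes\ell_k$ with $\ell_k\in\Hom(F',\ZZ)$. Allowing zero terms, we may write $\gamma$ in this way with both signs occurring equally often. Moreover, $\Tr(\ell\otimes\ell)$ is the pull-back of the standard form on $\ZZ[G]$ under the equivariant map $y\mapsto\sum_g\ell(g^{-1}y)g$.

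For each $k$, take the connected sum of $X$ with a free orbit of $\CP$ or $\overline{\CP}$ according to the sign. Add the corresponding maps $F\to F'\to\ZZ[G]$ to $f$. The new manifold is again a model. The new map $f$ is an isometric embedding with $fs=i$, and it is still an isomorphism in $\St$. Since $F$ is unimodular, $M=f(F)\perp Q$ for some $Q$. This $Q$ is zero in $\St$, and so is projective.
\end{proof}

\subsubsection{Removing the projective summand}

We regard an invariant form $\lambda$ as the $\ZZ[G]$-valued hermitian form $\langle y,y'\rangle=\sum_g\lambda(y,gy')g$. Let $\mathbb H$ and $\mathbb J$ be the forms on $\ZZ[G]^2$ with matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. One can add them to $M$ by connected sums with free orbits of $S^2\times S^2$ and $\CP\#\overline{\CP}$.

\begin{proposition}\label{block}
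For some $m$ there is an action of $G$ on a connected sum of copies of $\CP$ whose intersection form is $(\ZZ[G/H]^m,\lambda_F)$ and whose singular set is as in {\rm(b)}.
\end{proposition}

\begin{proof}
Start from the model in Proposition~\ref{split}. The projective class group of $\ZZ[G]$ is finite. After replacing $X$ by a multiple we may therefore assume that $Q$ is free. By (c), its $G$-signature is zero.

The form $Q\otimes E_8$ is even, and the $G$-signature has finite kernel on the surgery group $L_0^h(\ZZ[G])$ \cite[\S13A]{W}. Hence a multiple of $Q\otimes E_8$ is stably hyperbolic. The isometry $\langle1\rangle^9\perp\langle-1\rangle\cong E_8\perp\langle1\rangle\perp\langle-1\rangle$ over $\ZZ$ gives
\[
Q^8\perp(Q\perp-Q)\cong(Q\otimes E_8)\perp(Q\perp-Q).
\]
The form $Q\perp-Q$ has a block matrix $\left(\begin{smallmatrix}0&1\\1&Z\end{smallmatrix}\right)$ with $Z$ hermitian. Since $G$ has no element of order two, $Z$ is the sum of a matrix $Y+\overline Y^{\rm t}$ and a diagonal matrix with entries $0$ or $1$. So $Q\perp-Q$ is an orthogonal sum of copies of $\mathbb H$ and $\mathbb J$. After passing to a further multiple of $X$ and adding free orbits, we may thus assume that $Q$ itself is such a sum.

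Next we trade each $\mathbb J$ for $\mathbb H$. Let $u,v$ be the given basis of a summand $\mathbb J$. Let $e$ be a basis vector of $F$ whose orbit is orthogonal to $i(S)$, and put $T=\sum_{g\in H}g$. Then
\[
\langle v+e,v+e\rangle=1+T=z+\bar z
\]
for some $z\in\ZZ[G]$. Hence $u$ and $v+e-zu$ span a copy of $\mathbb H$. Its complement in $\ZZ[G]e\perp\mathbb J$ is generated by $e'=e-Tu$. This vector is fixed by $H$ and satisfies $\langle e',e'\rangle=T$, so it can replace $e$. All these vectors are orthogonal to $i(S)$. By repetition we reach $M\cong F\perp\mathbb H^r$ with $\mathbb H^r$ orthogonal to $i(S)$.

Put $U=(X\setminus\Sigma)/G$. Then $\pi_1(U)=G$, and $\mathbb H^r\subseteq\pi_2(U)$ by \eqref{dual}. Let $u_j,v_j$ be a hyperbolic basis. These classes have square zero, so framed immersed spheres represent them. Their self-intersection invariants vanish because $G$ has no element of order two.

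Finite groups are good in the sense of Freedman. The sphere embedding theorem (see \cite{FQ} and \cite[Chapter 20]{DET}) therefore represents the $u_j$ by disjoint locally flat framed spheres with geometrically transverse spheres. Surgery on them leaves $\pi_1(U)$ unchanged. Lift these surgeries to $X$. We obtain a simply connected manifold with intersection form $F$, and with a locally linear action that is unchanged near $\Sigma$.

The new manifold is bordant to a smooth one, so its Kirby--Siebenmann invariant is zero. By Freedman's classification \cite[Theorem 10.1]{FQ}, it is homeomorphic to a connected sum of copies of $\CP$.
\end{proof}

\subsubsection{The proof of Theorem \ref{perm}}

Choose an action as in Proposition~\ref{block} for every $H$, and let $m_0$ bound the resulting integers $m$. Start with the linear sphere $B\cup-B$. Form its connected sum, at fixed points, with the chosen actions for those $H$ that occur in $\Omega$.

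It remains to raise the multiplicities. Let $J$ be a stabiliser occurring in $\Omega$. Our manifold has a point $y$ with stabiliser exactly $J$. The local representation at $y$ is, as an oriented representation, a sum $\alpha\oplus\beta$ of complex characters. Take the equivariant connected sum with $G\times_J\mathbb P(1\oplus\alpha\oplus\beta^{-1})$ along the orbit of $y$. This adds one orbit $G/J$ to the orthonormal basis and leaves points with stabiliser $J$. Repeating the step gives $\Omega$. \qed

\subsubsection{The proof of Corollary \ref{nonstandard}}

The assumption on $N$ provides distinct maximal subgroups $H_1$ and $H_2$ whose orders are not coprime. Let $\Omega$ consist of $m_0$ copies of each $G/H_j$ and one free orbit. It is realised by Theorem~\ref{perm}.

Suppose that $\Omega$ were standard. The group $G$ fixes a vertex of the tree describing the connected sum. Since $\Omega$ has no fixed element, this vertex is the copy of $S^4$. Since $\Omega$ has a free orbit, $G$ acts effectively on it, so its two rotation characters have kernels of coprime order.

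Each branch of the tree is attached to $S^4$ at a point not fixed by $G$. The stabiliser of that point is trivial or is one of the two kernels, and it contains the stabiliser of every summand in the branch. By maximality $H_1$ and $H_2$ are the two kernels, which is a contradiction. The last assertion of the corollary follows from the theorem of Hambleton and Tanase \cite{HT} stated in the introduction. \qed

\subsection{The proof of Theorem \ref{structure}}\label{pfstructure}

If $\chi$ is non-trivial, then $e_\chi(\OO\otimes C_*(X))$ has homology only in degree two. If $\chi$ is trivial, we apply Proposition~\ref{loc}(ii) to $P$ and use the functoriality of truncation. In both cases the complex is isomorphic in $\St$ to $e_\chi H_2(X;\OO)\oplus\OO^\epsilon$. By Proposition~\ref{loc}(i), it suffices to show that
\[
D:=e_\chi(\OO\otimes C_*(\Phi))\cong L(\Phi)\quad\text{in }\St .
\]
This is clear if $\Phi$ consists of points.

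Suppose that $\Phi$ consists of surfaces. The normal rotation of a generator of $P_1$ gives $\Phi$ a $G$-invariant orientation. Let $s_i,t_i,u_j\in G/K$ be the monodromies along standard loops around the handles and branch points of $\Phi/G$. They generate $H/K$, each $u_j$ generates $H_j/K$, and $u_1\cdots u_r=1$.

Put $A=R/(\omega_a)$ and $I_j=(u_j-1)A=\omega_{b_j}A$. Give $\Phi/G$ the cell structure with a base vertex, $2h$ loops, an edge to each branch point and one $2$-cell. Cancelling the vertices above the branch points identifies $D$ with
\[
A\xrightarrow{\ \partial_2\ }A^{2h}\oplus\bigoplus_jI_j\xrightarrow{\ \partial_1\ }A .
\]
Here $\partial_2(1)$ has coordinates $1-t_i$, $s_i-1$ and $u_1\cdots u_{j-1}(u_j-1)$. The map $\partial_1$ is given by $s_i-1$, $t_i-1$ and the inclusions. We simplify the two parts of the middle term separately.

The ideals $\omega_iA$ form a chain, so the relation $u_1\cdots u_r=1$ forces $I_1=I_2$. The component of $\partial_2(1)$ in $\bigoplus I_j$ is killed by $\partial_1$. It generates a direct summand isomorphic to $I_1$, with complement $\bigoplus_{j\ge2}I_j$. For $j\ge3$ we replace $I_j$ by $\{(-y,y):y\in I_j\}\subseteq I_2\oplus I_j$, on which $\partial_1$ vanishes.

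If $h>0$, one of the elements $s_i-1,t_i-1$ generates the ideal spanned by all of them. Call it $\omega$. Write $s_i-1=\omega\sigma_i$ and $t_i-1=\omega\tau_i$, with one of the coefficients equal to $1$. The unimodular vector $(-\tau_i,\sigma_i)_i$ lies in the kernel of the unimodular functional $(\sigma_i,\tau_i)_i$. In a suitable basis of $A^{2h}$ they are therefore the first basis vector and the second coordinate.

It follows that, for $h>0$,
\[
D\cong A^{2h-2}[1]\oplus\bigoplus_{j\ge3}I_j[1]\oplus D'\oplus D'',
\]
where $D'=[A\oplus I_2\to A]$ lies in degrees $1,0$ and $D''=[A\to A\oplus I_1]$ lies in degrees $2,1$. Removing acyclic pieces gives
\[
D'\cong[A\xrightarrow{\omega}A/\omega_bA],\qquad D''\cong[\operatorname{ann}_A(\omega_b)\xrightarrow{\omega}A]\cong(D')^*[2].
\]
If $h=0$ the handle summands are absent. Then $b=c$, $D'\cong M_{0,b}$ and $D''\cong M_{0,b}[2]$.

For a monic divisor $f$ of $\omega_0$, the lattice $R/(\omega_0/f)$ is a syzygy of $R/(f)$. Hence $A[1]\cong M_{a,n+1}$ and $I_j[1]\cong M_{a,b_j}$ in $\St$. This settles the case $h=0$. If $h>0$ and $b=c$, then $\omega\in\omega_bA$. The differentials of $D'$ and $D''$ then vanish, and the result follows again.

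Finally let $b<c$. Then $h>0$ and $\omega$ is a unit multiple of $\omega_c$. Since $R$ is zero in $\St$, the complex $D'$ is isomorphic there to the cokernel of the injection $(\nu_a,-\omega_c):A\to R\oplus R/(\omega_b)$. This cokernel is a lattice, with the presentation
\begin{equation}\label{pres}
\langle y_1,y_2\mid\nu_ay_1=\omega_cy_2,\ \omega_by_2=0\rangle
\end{equation}
over $\OO[x]$. Sending $y_1$ to $\omega_c$ and $y_2$ to $\nu_a$ maps it onto $E_{a,b,c}$, which has the same rank. Thus $D'\cong E_{a,b,c}$ and $D''\cong E_{a,b,c}^*$ in $\St$. \qed

\subsection{The proofs of Theorem \ref{which} and Corollary \ref{isom}}\label{pfwhich}

\subsubsection{The proof of Theorem \ref{which}}

The non-zero $M_{a,b}$ are cyclic over the local ring $R$, and hence indecomposable. Their characters divide them into $\binom{n+2}2$ classes.

Let $E=E_{a,b,c}$ be basic. By \eqref{pres} and its transpose, the first Fitting ideal of both $E$ and $E^*$ over $\ZZ_p[x]$ is $(\nu_a,\omega_c)=(p^a,\omega_c)$. So neither lattice is cyclic. Each determines $a$ and $c$, and its rank then determines $b$.

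Suppose that $E$ decomposes. It is then $\ZZ_p[x]/(f_1)\oplus\ZZ_p[x]/(f_2)$ for monic $f_1,f_2$ with $f_1f_2=\nu_a\omega_b$ and $(f_1,f_2)=(p^a,\omega_c)$. Reduction modulo $p$ shows that one $f_j$ has degree $p^{n-c}$. As $p$ is odd, $\omega_c$ is the only monic divisor of $\omega_0$ of this degree. But then $(f_1,f_2)=(p^{a+c-b},\omega_c)$, a contradiction.

To distinguish $E$ from $E^*$ we compute Tate cohomology from the complex $D'$. We find
\[
\hat H^0(P_c,E)\cong R/(p^b,\omega_c),\qquad\hat H^0(P_b,E)\cong R/(p^b,\omega_b,p^{b-a}\omega_c).
\]
Corestriction is the natural surjection. Restriction is multiplication by $\omega_b/\omega_c$, and it kills $p^{b-1}$. By duality, corestriction is not surjective for $E^*$. So $E\not\cong E^*$, and the count follows.

The implication (ii)$\Rightarrow$(i) is trivial. The implication (i)$\Rightarrow$(iii) follows from Theorem~\ref{structure} and the Krull--Schmidt theorem.

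Assume (iii). For a summand $M_{0,b}$ with $b\ge1$ take the manifold $G\times_{P_b}B$. For each other non-free summand take $\Phi\times D^2$, where $G$ rotates $D^2$ faithfully and $\Phi$ is a $G$-surface with kernel $P_a$ and the following data:
\begin{itemize}
\item for $M_{a,b}$, take $h=0$ and $(b_1,b_2,b_3)=(n,n,b)$;
\item for $M_{a,n+1}^2$, take $h=1$ and $(b_1,b_2)=(n,n)$;
\item for $E_{a,b,c}\oplus E_{a,b,c}^*$, take $h=1$ and $(b_1,b_2)=(b,b)$, with $s_1$ generating $P_c/P_a$ and $t_1=1$.
\end{itemize}
Monodromies of these orders with product $1$ exist because $p$ is odd. Add at least two copies of $B$, in such number that the boundary class in $\Omega_3(BG)$ vanishes, and apply Lemma~\ref{cap}. After adding enough free orbits of $S^2\times S^2$, we obtain (ii) from Theorem~\ref{structure}. \qed

\subsubsection{The proof of Corollary \ref{isom}}

Necessity follows from Theorem~\ref{which}. For the converse, that theorem gives a smooth simply connected $X$ such that $(\ZZ_p\otimes L)\oplus R$ is a direct summand of $\ZZ_p\otimes M$, where $M=H_2(X)$. We include extra copies of $B\sqcup-B$ in its construction. Copies of $X$, $-X$ and the projective completion $\CP$ of $\CC^2\supset B$ can then be joined at fixed points.

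The endomorphisms of $L$ that factor through a power of $M$ form an ideal of $\operatorname{End}_G(L)$. This is the unit ideal at $p$. It is also the unit ideal at every prime $q\ne p$, because $\ZZ_q\otimes M$ is faithful over the maximal order $\ZZ_q[G]$. Replacing $X$ by a sum of copies, we obtain equivariant maps $i:L\to M$ and $\rho:M\to L$ with $\rho i=1$.

Let $\lambda_L$ be the form on $L$. Lift the homomorphism $y\mapsto\lambda_L(y,y)\bmod2$ to $\ZZ$ and sum its translates. This gives an invariant $\phi:L\to\ZZ$ for which $\eta=\lambda_L-\phi\otimes\phi$ is even. Write $\eta=\gamma_0+\gamma_0^{\rm t}$ and put $\gamma=\Tr\gamma_0-\frac{N-1}2\eta$. Then $\gamma$ is invariant and $\eta=\gamma+\gamma^{\rm t}$.

Define $j:L\to M$ by $\lambda(z,jy)=\gamma(\rho z,y)$. The map
\[
y\longmapsto\bigl(\phi(y),\ iy,\ iy-jy,\ jy\bigr)
\]
is an equivariant isometric embedding of $L$ in $\langle1\rangle\perp M\perp-M\perp M$. The target is the intersection form of $\CP\#X\#(-X)\#X$. Since $L$ is unimodular, its image is an orthogonal direct summand. \qed

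\section{Examples}

\subsection{} $|G|=p$. The basic lattices are $\ZZ_p$, $\ZZ_p[\zeta_p]$ and $R$. An isolated fixed point contributes $\ZZ_p$, and a fixed surface of genus $h$ contributes $\ZZ_p^2\oplus\ZZ_p[\zeta_p]^{2h}$. In this case Theorem~\ref{structure} is the formula of \cite{E1}.

\subsection{} $|G|=p^2$. There are $4p+1$ indecomposable lattices \cite{HR}, of which eight are basic. These are the maximal ideal of $R$, its dual, and all non-zero cyclic lattices other than $\ZZ_p[\zeta_p]$.

Take $p=3$, and let a generator of $G$ act on $E_8$ by an isometry of order three without non-zero fixed vectors. Then $\ZZ_3\otimes E_8\cong\ZZ_3[\zeta_3]^4$. Hence no isometry of order nine that has this orthogonal summand, and has trace different from $-2$, is induced by a locally linear homeomorphism of period nine.

\subsection{} $|G|=45$. This is the smallest order covered by Corollary~\ref{nonstandard}. Write $C_j$ for the subgroup of order $j$. For all sufficiently large $k$ and $l$ the representation
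\[
\ZZ[G/C_9]^k\oplus\ZZ[G/C_{15}]^l\oplus\ZZ[G]
\]
is induced by a locally linear action on the connected sum of $5k+3l+45$ copies of $\CP$, and by no smooth action on that manifold.

\end{document}
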